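# Boundary regularity for the Monge–Ampère equation on general domains under sharp conditions on the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global $C^{2,\alpha}$ estimates for the Dirichlet problem for the Monge–Ampère equation with Hölder continuous right hand side, on bounded domains which need not be convex. We assume the existence of a subsolution, which is also necessary. The $C^3$ condition on the boundary data in the theorem of Trudinger and Wang is replaced by an inequality for the even part of their Taylor remainder, and we find its optimal constant in every dimension. On convex domains we characterize the $C^{2,1}$ data for which the estimate holds for all positive Hölder right hand sides.

## §1. Introduction

Trudinger and Wang [16] proved a global $C^{2,\alpha}$ estimate for convex solutions of the Dirichlet problem
$$\det D^2u=f\quad\text{in }\Omega,\tag{1.1}$$
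$$u=\varphi\quad\text{on }\partial\Omega,\tag{1.2}$$
when $\Omega\subset\mathbf R^n$ is uniformly convex, $\partial\Omega$ and $\varphi$ are $C^3$, and $f\in C^\alpha(\overline\Omega)$ is positive. Their theorem is the global form of Caffarelli's interior estimate [2], and it removes the differentiability of $f$ required in [3, 10, 12, 17].

Savin [14] then showed that, on a convex domain, $C^{2,\alpha}$ data suffice wherever $\varphi$ separates quadratically from the tangent plane of $u$. This hypothesis involves the unknown solution. It holds in the setting of [16], but Wang's examples [17] show that it can fail for $C^{2,1}$ data. On nonconvex domains, Guan and Spruck [6] and Guan [5] solved the problem in the presence of a subsolution, for smooth data and with estimates involving derivatives of $f$. A subsolution condition also appears in the Schauder theory on convex polytopes [8]. The recent extensions of [16] to Monge–Ampère type, Hessian and complex equations [11, 13, 9] retain $C^3$ data and the appropriate form of uniform convexity.

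We show that the Schauder estimate needs no convexity of the domain, and we locate the point between $C^{2,1}$ and $C^3$ at which it breaks down. Throughout, $n\ge2$, $0<\alpha<1$, $\Omega$ is a bounded domain, and
$$\partial\Omega\in C^{2,\alpha},\qquad \varphi\in C^{2,\alpha}(\overline\Omega),\qquad f\in C^\alpha(\overline\Omega),\qquad \inf f>0.\tag{1.3}$$
A *generalized solution* is a locally convex $u\in C(\overline\Omega)$ which satisfies (1.2), and satisfies (1.1) in the sense of Aleksandrov in every ball in $\Omega$. A *subsolution* is a locally convex $\underline u\in C^2(\overline\Omega)$ with $\det D^2\underline u\ge f$ in $\Omega$ and $\underline u=\varphi$ on $\partial\Omega$.

By *coordinates at* $z\in\partial\Omega$ we mean orthonormal coordinates $x=(x',x_n)$ in which $z=0$ and the inner normal $\nu_z$ is $e_n$. Near $z$ the domain is then $\{x_n>\rho_z(x')\}$. We write $\varphi_z(x')=\varphi(x',\rho_z(x'))$, and $\kappa_z(\xi)=\partial_\xi^2\rho_z(0)$ for the normal curvature in a unit tangential direction $\xi$. Denote the even part of the Taylor remainder of a function $g$ by
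$$E[g](x')=\tfrac12\big(g(x')+g(-x')\big)-g(0)-\tfrac12D^2g(0)x'\cdot x',$$
and for small $t>0$ let
$$\omega(t)=\sup\Big\{\frac{|E[\rho_z](x')|+|E[\varphi_z](x')|}{|x'|^3}\ \Big|\ z\in\partial\Omega,\ 0<|x'|\le t\Big\}.$$

**Theorem 1.1.** *Assume (1.3) and $\omega(t)\to0$ as $t\to0$. The latter holds in particular if $\partial\Omega,\varphi\in C^3$. Then (1.1), (1.2) has a locally convex solution $u\in C^{2,\alpha}(\overline\Omega)$ if and only if it has a subsolution $\underline u$. In that case $u$ is the only generalized solution, and*
$$\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C,\tag{1.4}$$
*where $C$ depends only on $n,\alpha,\inf f,\|f\|_{C^\alpha(\overline\Omega)},\Omega,\varphi$ and $\|\underline u\|_{C^2(\overline\Omega)}$.*

On a uniformly convex domain one obtains a subsolution by adding to $\varphi$ a large multiple of a uniformly convex defining function. Thus Theorem 1.1 contains [16, Theorem 1.1].

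Even on a ball it covers more data. We have $\omega(t)\to0$ as soon as the second derivatives $g$ of $\rho_z$ and $\varphi_z$ satisfy Zygmund's condition $g(x')+g(-x')-2g(0)=o(|x'|)$ uniformly in $z$. An example on the unit circle is a function equal to $\theta^3\log\log(1/|\theta|)$ near $\theta=0$ and smooth elsewhere, which is not even $C^{2,1}$.

A generalized subsolution of class $C^1(\overline\Omega)$ would not suffice. On the annulus $1<|x|<2$, the radial function with $u'(r)=(r^n-1)^{1/n}$ solves $\det D^2u=1$ with analytic data, but it is not in $C^2(\overline\Omega)$.

Our second theorem gives the exact amount of third order irregularity that can always be allowed. Let $z\in\partial\Omega$, let $\ell$ be affine, let $\xi$ be a unit tangential vector at $z$, and put $\psi=(\varphi-\ell)_z$. We call $(z,\ell,\xi)$ a *degenerate contact* if
$$\psi\ge0\ \text{ near }0,\qquad \psi(0)=\partial^2_\xi\psi(0)=0,\qquad \kappa:=\kappa_z(\xi)>0.$$
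To it we attach the numbers
$$m=\limsup_{t\downarrow0}\frac{\psi(t\xi)+\psi(-t\xi)}{2t^3},\qquad q=\det\big(D^2\psi(0)|_{\xi^\perp}\big),$$
with $q=1$ if $n=2$. These objects depend only on $\Omega$ and $\varphi$.

**Theorem 1.2.** *Assume (1.3) and that a subsolution exists. Then there is a unique generalized solution $u$. It belongs to $C^1(\overline\Omega)\cap C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus\Sigma)$ for a closed set $\Sigma\subset\partial\Omega$. At each $z\in\Sigma$ there is a degenerate contact with $m=\infty$ or $4m^2q\ge3\kappa^2f(z)$. In particular, $u\in C^{2,\alpha}(\overline\Omega)$ if every degenerate contact satisfies*
$$m<\infty\quad\text{and}\quad m^2q<\tfrac34\,\kappa^2f(z).\tag{1.5}$$
*In every dimension, the last assertion becomes false if equality is allowed in the second condition of (1.5).*

To see the sharpness, write $x''=(x_2,\dots,x_{n-1})$ and take
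$$\Omega=B_1(e_n),\qquad u=\tfrac43\big(x_n+\tfrac14x_1^2\big)^{3/2}+\tfrac12|x''|^2 .\tag{1.6}$$
Then $\det D^2u=1$, and the boundary values are $C^{2,1}$ and smooth away from $0$. At the origin $\kappa=q=1$ and $m=\sqrt3/2$. Counterexamples with $C^{2,1}$ data are due to Wang [17]. What is new here is that (1.6) is extremal.

In the plane, (1.5) has a simple consequence. Let $\partial\Omega\in C^3$ and $\varphi\in C^{2,1}$. Let $J(z)$ be the limit, as the arcs shrink to $z$, of the essential oscillation of the third arclength derivative of $\varphi$ on boundary arcs around $z$. Taylor's formula gives $m\le J/12$. So, given a subsolution, $u\in C^{2,\alpha}(\overline\Omega)$ provided
$$J<6\sqrt3\,\kappa\sqrt f\qquad\text{wherever }\kappa>0,$$
and (1.6) shows that $6\sqrt3$ is optimal.

On convex domains we can dispense with the subsolution and give a necessary and sufficient condition on the data. We say that $\varphi$ has a *cubic cusp* at $z\in\partial\Omega$ if, for some coordinates at $z$, some affine $\ell$ and some $C>0$,
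$$C^{-1}N\le\varphi-\ell\le CN\ \text{ on }\partial\Omega,\qquad N=|x_1|^3+x_2^2+\dots+x_n^2.\tag{1.7}$$

**Theorem 1.3.** *Let $\Omega$ be convex and $\partial\Omega,\varphi\in C^{2,1}$. More generally, $\partial\Omega,\varphi$ may be $C^{2,\alpha}$ with $\omega(t)<\infty$ for small $t$. The following are equivalent.*

*(a) For every positive $f\in C^\alpha(\overline\Omega)$, problem (1.1), (1.2) has a convex solution satisfying (1.4), with $C$ depending only on $n,\alpha,\inf f,\|f\|_{C^\alpha(\overline\Omega)},\Omega,\varphi$.*

*(b) For every constant $f>0$, it has a convex solution in $C^2(\overline\Omega)$.*

*(c) $\varphi$ has no cubic cusp, and for all $z\in\partial\Omega$ and unit tangential vectors $\xi$,*
$$\varphi_{\xi\xi}(z)>0\quad\text{whenever }\kappa_z(\xi)=0.\tag{1.8}$$

Data of class $C^3$ have no cubic cusps, so for them (1.8) alone is necessary and sufficient. For general $C^{2,\alpha}$ data, Theorem 1.2 does not decide the contacts with $m=\infty$, and we have no explicit criterion for those.

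Our proofs rely on Savin's pointwise estimate, which requires a convex domain. We apply it in a ball touching $\partial\Omega$ from inside. The values of $u$ on that sphere are unknown, but the sphere lies within $O(|x|^2)$ of $\partial\Omega$. Hence any Hölder estimate for $Du$ at the boundary determines these values beyond second order. We prove such an estimate without convexity of $\Omega$ and without quadratic separation. Regularity can then fail only where the tangential Hessian degenerates, and we analyse those points by an anisotropic blow-up.

Section 2 constructs the generalized solution, extends it convexly across the boundary, and bounds the volume of its sections. Section 3 contains the gradient estimate, and Section 4 the $C^{2,\alpha}$ estimate at nondegenerate points. Theorems 1.1, 1.2 and 1.3 are proved in Sections 5, 6 and 7 respectively.

## §2. Preliminary estimates

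We use the standard theory of Aleksandrov solutions [7]: weak continuity, comparison, solvability in balls, and equivalence with the viscosity formulation for continuous $f$.

Comparison holds for locally convex functions on any bounded open set. Indeed, suppose $\det D^2v\ge\det D^2w$, $v\le w$ on the boundary, and $v>w$ somewhere. For small $\varepsilon>0$ the function $v+\varepsilon|x|^2-w$ has an interior maximum point $y$. Then $v+\varepsilon(|x|^2-|x-y|^2)-w$ has a strict maximum at $y$. The added term is affine, so this contradicts comparison in a small ball.

Fix $0<\lambda\le\Lambda$ with $\lambda\le f\le\Lambda$, and a small $\mu>0$. Let $\mathcal S$ be the set of locally convex functions $u$ such that
$$\|u\|_{C^{0,1}(\overline\Omega)}\le\mu^{-1},\qquad \lambda\le\det D^2u\le\Lambda,\qquad u=\varphi\ \text{ on }\partial\Omega,\tag{2.1}$$
and such that for each $z\in\partial\Omega$ there is $p_z$ with $|p_z|\le\mu^{-1}$ and
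$$u(x)\ge\varphi(z)+p_z\cdot(x-z)+\mu|x-z|^2\quad\text{in }\overline\Omega\cap B_\mu(z).\tag{2.2}$$
The set $\mathcal S$ is compact in $C(\overline\Omega)$.

**Lemma 2.1.** *(i) A subsolution $\underline u$ satisfies (2.2), with $\mu$ depending only on $n,\lambda,\Omega,\|\underline u\|_{C^2}$.*

*(ii) Let $\underline u$ be a Lipschitz, locally convex function satisfying (1.2), (2.2) and $\det D^2\underline u\ge f$. Then (1.1), (1.2) has a unique generalized solution. It belongs to $\mathcal S$ after $\mu$ is decreased in terms of $\Omega,\varphi,\|\underline u\|_{C^{0,1}}$.*

*Proof.* (i) We have $D^2\underline u\ge cI$. Use coordinates at $z$, and let $g$ be $\underline u$ minus its tangent affine function at $0$. For $x\in\overline\Omega$ near $0$ and $K\ge\sup|D^2\rho_z|$, the path
$$\gamma(s)=sx+Ks(1-s)|x|^2e_n,\qquad 0\le s\le1,$$
lies in $\overline\Omega$. Along it $(g\circ\gamma)''\ge c|x|^2-C|x|^3$. Integrating twice gives (2.2).

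(ii) Let $u$ be the supremum of all locally convex $v\in C(\overline\Omega)$ with $\det D^2v\ge f$ and $v\le\varphi$ on $\partial\Omega$. It lies between $\underline u$ and the harmonic extension of $\varphi$, so $|u-\varphi|\le Cd$, where $d=\operatorname{dist}(\cdot,\partial\Omega)$. Thus $u$ is locally convex, continuous on $\overline\Omega$, and satisfies (1.2), (2.2) and $\det D^2u\ge f$. Its oscillation on $B_{d(x)}(x)$ is at most $Cd(x)$, which gives the Lipschitz bound.

Replace $u$ in a ball $B\Subset\Omega$ by the solution of (1.1) with the same boundary values. The new function is at least $u$ and equals $u$ on $\partial B$. It therefore has a local supporting plane at every point and is a viscosity subsolution. By maximality it equals $u$. Hence $u$ is a solution. Uniqueness follows by comparison. $\square$

From now on $u\in\mathcal S$. Unless stated otherwise, $c,C,r$ are positive constants depending only on $n,\alpha,\lambda,\Lambda,\mu,\Omega,\|\varphi\|_{C^{2,\alpha}}$. For $z\in\partial\Omega$, let $\ell_z$ be the affine function which agrees with $\varphi$ to first order along $\partial\Omega$ at $z$, and which has the same inner normal derivative as $u$. This one-sided derivative exists by convexity.

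**Lemma 2.2.** *There is $r>0$ such that, in coordinates at any $z\in\partial\Omega$,*
$$u-\ell_z\ge\max\{0,\ \mu|x|^2-ax_n\}\quad\text{in }\overline\Omega\cap B_{2r},\tag{2.3}$$
*for some $a\in[0,C]$. Moreover, the restriction of $u$ to $\overline\Omega\cap B_r$ extends to a convex function on $\mathbf R^n$ with Lipschitz constant at most $C$.*

*Proof.* For $x_n>0$ let $v(x)=\lim_{s\downarrow0}(u-\ell_z)(sx)/s$. This function is convex, and $|v|\le Cx_n$ by the Lipschitz bound and the boundary condition. Hence $v$ is independent of $x'$. Since it vanishes on the $x_n$-axis, $v\equiv0$.

Now (2.2) gives $(p_z-D\ell_z)\cdot x\le0$ whenever $x_n>0$. So $p_z=D\ell_z-ae_n$ with $0\le a\le C_0$, and $u-\ell_z\ge\mu|x|^2-ax_n$.

Put $\varepsilon=\mu/C_0$. It remains to prove $u(x)\ge\ell_z(x)$ when $x_n\ge\varepsilon|x|^2>0$. Let $\theta(s)=\rho_z(sx')$. If $r$ is small, then $|\theta''(s)-\theta''(0)|\le\frac\varepsilon2|x|^2$ on $[0,1]$. There are two cases, in each of which we take $0<s<1$.

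- If $\theta''(0)\ge\varepsilon|x|^2$, then $\theta$ is strictly convex, and $\theta(s)<s\theta(1)\le sx_n$.
- Otherwise $\theta(s)\le\frac34\varepsilon s^2|x|^2<sx_n$.

In both cases the open segment from $0$ to $x$ lies in $\Omega$. On it $u-\ell_z$ is convex, with initial slope $v(x)=0$. This proves (2.3).

Next let $\ell$ support $u$ locally at $y\in\Omega\cap B_r$, and let $x\in\overline\Omega\cap B_r$. We claim that $\ell(x)\le u(x)$. This is clear if $[y,x)\subset\Omega$. Otherwise let $w$ be the first point of $\partial\Omega$ on this segment. By convexity on $[y,w]$ and by (2.3) at $w$,
$$(\ell_w-\ell)(w)\ge0,\qquad(\ell_w-\ell)(y)\le0.$$
Hence $\ell(x)\le\ell_w(x)\le u(x)$. The supremum of all such $\ell$ is the required extension. $\square$

When working at a fixed $z$ we *normalize* as follows. We use coordinates at $z$, subtract $\ell_z$, and denote by $u$ also the positive part of the convex extension. We write
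$$\rho=\rho_z,\qquad \psi(x')=u(x',\rho(x')),\qquad Q_z=D^2\psi(0).$$
Then $\psi\ge0$, $\psi(0)=0$ and $\|\psi\|_{C^{2,\alpha}}\le C$. Let $\eta(z)\ge0$ be the least eigenvalue of $Q_z$. By (2.3), $Q_z\xi\cdot\xi\ge2\mu-a\kappa_z(\xi)$ for every unit tangential $\xi$. Hence
$$Q_z\xi\cdot\xi\le\mu\quad\Longrightarrow\quad\kappa_z(\xi)\ge c\ \text{ and }\ \rho(t\xi)\ge ct^2\ \text{ for }|t|\le c.\tag{2.4}$$

For small $h>0$ let
$$S_h=\{x\in\overline\Omega\cap B_r\mid u(x)<h\},\qquad b_h=\sup_{S_h}x_n,$$
and let $K_h$ be the convex hull of $S_h$. By Lemma 2.2, $u<h$ on $K_h$. The Lipschitz bound gives $b_h\ge ch$. So (2.3) and $x_n\ge-C|x'|^2$ on $\overline\Omega$ imply
$$|x|^2+|x_n|\le Cb_h\quad\text{on }K_h.\tag{2.5}$$
For a fixed small $c_1>0$, the set $S_h$ contains the boundary points
$$X_i=\big(c_1\sqrt h\,e_i,\ \rho(c_1\sqrt h\,e_i)\big),\qquad i=1,\dots,n-1.$$

**Lemma 2.3.** *We have $|K_h|\le Ch^{n/2}$, and $u>0$ in $(\overline\Omega\cap B_r)\setminus\{0\}$.*

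*Proof.* Choose $y\in S_h$ with $y_n\ge b_h/2$, and let
$$K'=\theta\big((1-\theta)y+\theta K_h\big)\subset K_h.$$
If $\theta$ is a small constant, (2.5) gives $x_n\ge\theta b_h/4$ and $|x|^2\le C\theta^2b_h$ on $K'$. Hence $K'\subset\Omega$.

By John's lemma $K'$ contains an ellipsoid $\mathcal E$ with $|\mathcal E|\ge c|K_h|$. Compare $u$ with the convex quadratic which equals $h$ on $\partial\mathcal E$ and has Hessian determinant $\lambda$. At the centre we obtain $0\le h-c|\mathcal E|^{2/n}$. This is the first assertion.

If $u(y)=0$ for some $y\ne0$ in $\overline\Omega\cap B_r$, then $y_n>0$ by (2.3). As $h\to0$, the simplex with vertices $0,y,X_1,\dots,X_{n-1}$ has volume at least $cy_nh^{(n-1)/2}$. This contradicts the first assertion. $\square$

## §3. Gradient estimates at the boundary

On uniformly convex domains, boundary gradient Hölder estimates without quadratic separation were obtained in [15, 4]. Here (2.4) takes the place of uniform convexity. The barrier below is adapted from [16, Lemma 2.2] and [14, Section 4]. Let
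$$\delta=\frac{\alpha}{2n+2}.$$

**Lemma 3.1.** *For $0<h\le c$ we have $b_h\ge ch^{1-\delta}$.*

*Proof.* We may assume $b_h\le h^{1-\delta}$. Put $t=h^{(1-\delta)/2}$, so that $S_h\subset B_{Ct}\Subset B_r$ by (2.5). Since $\alpha(1-\delta)/2>\delta$, for small $h$ we have
$$\big|\psi(x')-\tfrac12Q_zx'\cdot x'\big|\le\tfrac14h^\delta|x'|^2\quad\text{for }|x'|\le Ct.$$

Suppose first that $\eta(z)\le h^\delta$, and let $\xi$ be a corresponding unit eigenvector. Then $\psi(t\xi)<h$, and (2.4) gives $b_h\ge\rho(t\xi)\ge ch^{1-\delta}$.

Suppose next that $\eta(z)>h^\delta$. Then $u\ge\frac14h^\delta|x'|^2$ on $\partial\Omega\cap\overline{S_h}$. Consider
$$w=\sigma h^\delta\big(|x'|^2+x_n+h^{\delta-1}x_n^2\big).$$
By (2.5), $w\le C\sigma h$ on $\overline{S_h}$. On $\partial\Omega\cap\overline{S_h}$ we also have $|x_n|\le C|x'|^2$, so $w\le C\sigma h^\delta|x'|^2$ there. For a small constant $\sigma>0$, therefore, $w\le u$ on $\partial(S_h\cap\Omega)$. Moreover, for small $h$,
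$$\det D^2w=(2\sigma)^nh^{(n+1)\delta-1}>\Lambda.$$
Hence $w\le u$ in $S_h$. This is impossible, since $w(0)=u(0)$ and $w_n(0)>0=u_n(0)$. $\square$

**Theorem 3.1.** *Let $u\in\mathcal S$, $z\in\partial\Omega$ and $y\in\overline\Omega\cap B_r(z)$. Then*
$$0\le u(y)-\ell_z(y)\le C|y-z|^{1+\delta},\tag{3.1}$$
$$|p-D\ell_z|\le C|y-z|^\delta.\tag{3.2}$$
*Here $p=D\ell_y$ if $y\in\partial\Omega$, and $p$ is any local subgradient of $u$ at $y$ if $y\in\Omega$.*

*Proof.* It suffices to treat small $|y-z|$. Normalize at $z$. By the Lipschitz bound, the extension satisfies $u(x',0)\le C|x'|^2$ near $0$.

Choose $X\in S_h$ with $X_n\ge b_h/2$, and put $\theta=h/X_n$. Then $\theta\le Ch^\delta\le\frac12$, and $|X'|^2\le CX_n$ by (2.5). Since
$$he_n=\theta X+(1-\theta)\Big(-\frac{\theta}{1-\theta}X',\,0\Big),$$
convexity gives
$$u(he_n)\le\theta h+C\theta^2|X'|^2\le C\theta h\le Ch^{1+\delta}.$$
If $y_n\ge0$, then (3.1) follows from $2u(y)\le u(2y',0)+u(2y_ne_n)$. If $y_n<0$, then $y$ is within $C|y'|^2$ of $(y',\rho(y'))$, so $u(y)\le C|y'|^2$.

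Now let $y\in\partial\Omega$ and $s=|y-z|$. By (3.1) at $y$ and at $z$, we have $|\ell_y-\ell_z|\le Cs^{1+\delta}$ on the ball $B_s(z+3s\nu_z)\subset\Omega$. This gives (3.2).

If $y\in\Omega$, let $\hat y$ be its nearest boundary point and $d=|y-\hat y|$. The convex function $u-\ell_{\hat y}$ lies between $0$ and $Cd^{1+\delta}$ on $B_d(y)$, so $|p-D\ell_{\hat y}|\le Cd^\delta$. Combining this with the boundary case gives (3.2). $\square$

By (3.1), the normal derivative $u_\nu(z)$ is a uniform limit of difference quotients. It is therefore continuous in $(u,z)\in\mathcal S\times\partial\Omega$. Before normalization we have $Q_z=D^2\varphi_z(0)-u_\nu(z)D^2\rho_z(0)$. It follows that
$$\eta(z)\ \text{ is a continuous function of }(u,z)\in\mathcal S\times\partial\Omega.\tag{3.3}$$

**Lemma 3.2.** *Every $u\in\mathcal S$ is locally strictly convex in $\Omega$.*

*Proof.* We use Caffarelli's localization theorem [1]. For a convex function in a ball with $\lambda\le\det D^2u\le\Lambda$, it states that the contact set with a supporting plane is a single point or has no extreme point in the ball.

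Suppose $u$ is affine on a segment, and let $\ell$ support $u$ locally at its midpoint. The set of points at which $\ell$ supports $u$ locally is relatively closed in $\Omega$. Let $W$ be its component containing the segment.

For $y\in W$, the set $W\cap B_{d(y)}(y)$ is the contact set of $u$ and $\ell$ in that ball. It is not a single point, since $W$ is connected. Hence every point of $W$ is interior to a segment in $W$, and so the maximum of $|x|^2$ on $\overline W$ is attained at some $z\in\partial\Omega$.

By (3.2), $\ell=\ell_z$. Thus $u=\ell_z$ at points of $\Omega$ arbitrarily near $z$, contradicting Lemma 2.3. $\square$

Since $\mathcal S$ is compact, its members have a common modulus of strict convexity on each ball compactly contained in $\Omega$. If $u\in\mathcal S$ solves (1.1), Caffarelli's estimate [2] therefore gives
$$\|u\|_{C^{2,\alpha}(\Omega')}\le C'\quad\text{for }\Omega'\Subset\Omega,\tag{3.4}$$
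where $C'$ depends only on $\mathcal S,\Omega',\alpha,\|f\|_{C^\alpha}$. By (3.2), we also have $u\in C^1(\overline\Omega)$.

## §4. Second derivative estimates

We need the following special case of Savin's theorem [14, Theorems 1.1 and 7.1].

**Lemma 4.1** (Savin). *Let $B=B_R(Re_n)$ and $0<\beta<1$. Let $v\in C(\overline B)$ be convex, with $v\ge0$, $v(te_n)=o(t)$ as $t\downarrow0$, and $\det D^2v=f\in[\lambda,\Lambda]$. Suppose that*
$$|f(x)-f(0)|\le M|x|^\beta\ \text{ in }B,\qquad \big|v(x)-\tfrac12Qx'\cdot x'\big|\le M|x|^{2+\beta}\ \text{ on }\partial B,$$
*where $M^{-1}I\le Q\le MI$. Then there is a quadratic polynomial $P$ with*
$$\det D^2P=f(0),\qquad C^{-1}I\le D^2P\le CI,\qquad |v-P|\le C|x|^{2+\beta}\ \text{ in }B,$$
*where $C$ depends only on $n,\beta,\lambda,\Lambda,M,R$.*

**Theorem 4.1.** *Let $u\in\mathcal S$ solve (1.1). Let $z_0\in\partial\Omega$, and suppose $\eta\ge\eta_0>0$ on $\partial\Omega\cap B_{r_0}(z_0)$. Then*
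$$\|u\|_{C^{2,\alpha}(\overline\Omega\cap B_c(z_0))}\le C,$$
*where $c,C$ depend also on $\eta_0,r_0,\|f\|_{C^\alpha}$.*

*Proof.* Let $\beta\in\{\delta,\alpha\}$, and suppose that
$$|Du(x)-Du(z)|\le C|x-z|^\beta\tag{4.1}$$
for $x\in\overline\Omega$ and $z\in\partial\Omega$ in a fixed neighbourhood of $z_0$. By (3.2) this is true for $\beta=\delta$.

Normalize at a point $z$ near $z_0$. Fix $R$ so small that the closure of $B=B_R(Re_n)$ lies in $(\Omega\cap B_r)\cup\{0\}$. A point $x\in\partial B$ near $0$ is joined to $(x',\rho(x'))$ by a vertical segment of length at most $C|x'|^2$. On this segment $|Du|\le C|x|^\beta$. Hence
$$\big|u(x)-\tfrac12Q_zx'\cdot x'\big|\le|u(x)-\psi(x')|+C|x'|^{2+\alpha}\le C|x|^{2+\beta}.$$
On the rest of $\partial B$ the resulting estimate is trivial. Lemma 4.1 now gives a uniformly convex quadratic polynomial $P_z$, with bounded Hessian and $\det D^2P_z=f(z)$, such that
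$$|u-P_z|\le C|x|^{2+\beta}\quad\text{in }B.\tag{4.2}$$

Let $y=de_n$ with $d$ small. On $B_1$ put
$$v(x)=d^{-2}u(y+dx),\qquad P(x)=d^{-2}P_z(y+dx).$$
By (4.2), $|v-P|\le Cd^\beta$. So, after subtracting the tangent plane of $P$ at $0$, a sublevel set of $v$ of fixed height lies between two fixed balls centred at $0$ inside $B_1$. By [2], $v$ is bounded in $C^{2,\alpha}$ on a smaller ball.

On that ball, $v-P$ satisfies the uniformly elliptic equation
$$a^{ij}D_{ij}(v-P)=f(y+dx)-f(0),\qquad (a^{ij})=\int_0^1\operatorname{cof}\big(\tau D^2v+(1-\tau)D^2P\big)\,d\tau.$$
The coefficients are bounded in $C^\alpha$, and the right hand side has $C^\alpha$ norm at most $Cd^\alpha$. The linear Schauder estimate gives, after scaling back,
$$|D^2u(y)-D^2P_z|\le Cd^\beta,\qquad [D^2u]_{C^\alpha(B_{cd}(y))}\le Cd^{\beta-\alpha}.\tag{4.3}$$

Taking $\beta=\delta$, we see that $D^2u$ is bounded near $z_0$. Hence (4.1) holds with $\beta=\alpha$ in a smaller neighbourhood, and so do (4.2) and (4.3).

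Finally, undo the normalization by adding $\ell_z$ to $P_z$. For $z_1,z_2\in\partial\Omega$ near $z_0$ and $s=|z_1-z_2|$, the ball $B_s(z_1+3s\nu_{z_1})$ lies in both interior tangent balls. By (4.2),
$$|D^2P_{z_1}-D^2P_{z_2}|\le Cs^\alpha.\tag{4.4}$$
Let $y_1,y_2\in\Omega$ be near $z_0$. If $|y_1-y_2|<cd(y_1)$, the second inequality of (4.3) gives
$$|D^2u(y_1)-D^2u(y_2)|\le C|y_1-y_2|^\alpha.$$
Otherwise $d(y_1)+d(y_2)\le C|y_1-y_2|$. The same bound then follows from (4.4) and the first inequality of (4.3), applied at the nearest boundary points. $\square$

## §5. Tangential derivative estimates at the boundary

It remains to study $\eta$. The next lemma is a quantitative form of the volume argument used on uniformly convex domains in [14, Proposition 3.2]; see also [3, 17]. The same simplex is used in [11].

**Lemma 5.1.** *Normalize $u\in\mathcal S$ at $z$. If $\xi$ is a unit tangential vector with $Q_z\xi\cdot\xi\le\mu$, then*
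$$\psi(t\xi)+\psi(-t\xi)\ge c_0t^3\quad\text{for }0<t\le c_0,\tag{5.1}$$
*where $c_0>0$ is a constant as in Section 2.*

*Proof.* Take $\xi=e_1$, and let $h>\max\psi(\pm te_1)$ be small. Then $K_h$ contains the simplex $T$ with vertices
$$0,\qquad(\pm te_1,\rho(\pm te_1)),\qquad X_2,\dots,X_{n-1}.$$
By (2.4),
$$|T|=\frac1{n!}\,t\,\big(\rho(te_1)+\rho(-te_1)\big)(c_1\sqrt h)^{n-2}\ge ct^3h^{(n-2)/2}.\tag{5.2}$$
Lemma 2.3 gives $h\ge ct^3$. Now let $h$ decrease to $\max\psi(\pm te_1)$. $\square$

*Proof of Theorem 1.1.* A locally convex solution in $C^{2,\alpha}(\overline\Omega)$ is itself a subsolution. Conversely, suppose a subsolution exists. By Lemma 2.1 there is a unique generalized solution $u$, and $u\in\mathcal S$.

Let $z\in\partial\Omega$ with $\eta(z)\le\mu$, and let $\xi$ be a corresponding unit eigenvector. In terms of the original data, $E[\psi]=E[\varphi_z]-u_\nu(z)E[\rho_z]$. Hence (5.1) gives
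$$c_0t^3\le\eta(z)t^2+C\omega(t)t^3.$$
Fix $t_0\le c_0$ with $C\omega(t_0)\le c_0/2$. We obtain
$$\eta\ge\min\{\mu,\ c_0t_0/2\}\quad\text{on }\partial\Omega.$$
Estimate (1.4) now follows from Theorem 4.1 and (3.4). $\square$

The same simplex determines the shape of the solution at a degenerate point. In the next lemma the constants may depend on the point.

**Lemma 5.2.** *Normalize $u\in\mathcal S$ at $z$, and suppose $\psi(te_1)+\psi(-te_1)=O(|t|^3)$. Then, near $0$,*
$$\psi\le C\big(|x_1|^3+|x''|^2\big),\qquad u\ge c\big(|x_1|^3+|x''|^2+|x_n|^{3/2}\big)\ \text{ in }\overline\Omega.\tag{5.3}$$

*Proof.* Since $\psi\ge0$, we have $\psi(x_1,0)\le C|x_1|^3$ and
$$\psi(x_1,x'')\le\psi(x_1,x'')+\psi(x_1,-x'')\le2\psi(x_1,0)+C|x''|^2.$$
This is the first inequality.

Since $\psi_{11}(0)=0$, we may apply (5.2) with $t=ch^{1/3}$. The map
$$L_hx=\big(h^{-1/3}x_1,\ h^{-1/2}x'',\ h^{-2/3}x_n\big)$$
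has determinant $h^{-n/2}$. The simplex $L_hT$ is uniformly bounded and has volume at least $c$, so it contains a ball of fixed radius. The convex set $L_hK_h$ contains this ball and has volume at most $C$. It is therefore uniformly bounded. Thus $|x_1|^3+|x''|^2+|x_n|^{3/2}\le Ch$ on $S_h$ for all small $h$, which is the second inequality. $\square$

## §6. The critical constant

For $\kappa>0$ let $G=\{x_n>\kappa x_1^2/2\}$. The scaling
$$v_s(x)=s^{-3}v\big(sx_1,\ s^{3/2}x'',\ s^2x_n\big)\tag{6.1}$$
preserves $G$ and the Hessian determinant. For $T,b>0$ and a positive definite matrix $A$, it also preserves the convex function
$$W=T(x_n+bx_1^2)^{3/2}+\tfrac12Ax''\cdot x'',\qquad\text{for which}\quad\det D^2W=\tfrac94T^2b\det A.\tag{6.2}$$
If $n=2$, all terms in $x''$ are omitted and $\det A=1$.

**Lemma 6.1.** *Let $A$ be positive definite, and let $c,f_0>0$. Let $V$ be convex in $G$, with $\det D^2V\ge f_0$ and*
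$$cx_n^{3/2}\le V\le m(2x_n/\kappa)^{3/2}+\tfrac12Ax''\cdot x''.\tag{6.3}$$
*Then $4m^2\det A\ge3\kappa^2f_0$.*

*Proof.* Fix $0<\varepsilon<1$. Put $A_\varepsilon=(1+\varepsilon)A$ and $M=m(2/\kappa)^{3/2}$. For $b>0$ let
$$T(b)=\sup_G\frac{V-\frac12A_\varepsilon x''\cdot x''}{(x_n+bx_1^2)^{3/2}}.\tag{6.4}$$
By (6.3), $c\le T(b)\le M$. For $b<b'$ we have $1\le T(b)/T(b')\le(b'/b)^{3/2}$, so $T$ is continuous. We can therefore choose $b$ such that
$$\tfrac94T(b)^2\,b\det A_\varepsilon=(1-\varepsilon)f_0.\tag{6.5}$$
Let $W$ be the function (6.2) with parameters $T(b),b,A_\varepsilon$.

Take a maximizing sequence in (6.4), and move its points to $\{x_n=1\}$ by the scaling (6.1). We obtain functions $V_k\le W$ satisfying the hypotheses of the lemma, and points $y^k\in G$ with $y_n^k=1$, at which the quotient for $V_k$ tends to $T(b)$.

For large $k$ the numerator at $y^k$ is positive, so $\frac\varepsilon2A(y^k)''\cdot(y^k)''\le M$. Passing to a subsequence, $y^k\to y\in\overline G$ and $V_k\to V_\infty$ locally uniformly in $G$.

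If $y\in G$, then $W$ touches $V_\infty$ from above at $y$. This is impossible, since $\det D^2W<f_0$ and $\det D^2V_\infty\ge f_0$. Hence $y\in\partial G$, that is, $y_1^2=2/\kappa$. Consequently
$$T(b)\le M(1+2b/\kappa)^{-3/2}=m\,(b+\kappa/2)^{-3/2}.$$
The function $b(b+\kappa/2)^{-3}$ attains its maximum $16/(27\kappa^2)$ at $b=\kappa/4$. So (6.5) gives
$$(1-\varepsilon)f_0\le\frac{4m^2\det A_\varepsilon}{3\kappa^2}.$$
Now let $\varepsilon\to0$. $\square$

*Proof of Theorem 1.2.* Let $u\in\mathcal S$ be given by Lemma 2.1, and put
$$\Sigma=\{z\in\partial\Omega\mid\eta(z)=0\}.$$
This set is closed by (3.3). By Section 3 and Theorem 4.1, $u\in C^1(\overline\Omega)\cap C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus\Sigma)$.

Normalize at $z\in\Sigma$, with $Q_ze_1=0$. By (2.3) and (2.4), $(z,\ell_z,e_1)$ is a degenerate contact. Suppose $m<\infty$. Then (5.3) holds. In particular $A=D^2_{x''}\psi(0)$ is positive definite, and $q=\det A$.

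Define $u_s$ and $\psi_s$ by the scaling (6.1). The rescaled boundary is the graph of
$$\rho^s(x')=s^{-2}\rho(sx_1,s^{3/2}x''),$$
which converges locally uniformly to $\kappa x_1^2/2$ as $s\to0$. By (5.3), the functions $\psi_s$ are locally uniformly bounded.

For $x$ in a compact subset of $G$ and $s$ small, the line through $x$ parallel to $e_1$ meets this graph on both sides of $x$ within bounded distance. By convexity, the $u_s$ are locally uniformly bounded in $G$. Along a sequence $s\to0$ they converge locally uniformly to a convex function $U$, with $\det D^2U=f(z)$ and $U\ge cx_n^{3/2}$. Set
$$V(x)=\frac14\sum_{\pm,\pm}U(\pm x_1,\pm x'',x_n).$$
By the concavity of $\det^{1/n}$, we have $\det D^2V\ge f(z)$ almost everywhere, and hence in the sense of Aleksandrov. Also $V\ge cx_n^{3/2}$.

To prove the upper bound in (6.3), fix $x\in G$ and put
$$t=(2x_n/\kappa)^{1/2}>|x_1|,\qquad \theta_\pm=\frac{t\pm x_1}{2t}.$$
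The points $\sum_\pm\theta_\pm\big(\pm t,x'',\rho^s(\pm t,x'')\big)$ converge to $x$. By convexity, along our sequence,
$$U(x)\le\theta_+\psi_s(t,x'')+\theta_-\psi_s(-t,x'')+o(1).$$
Summing over the four reflections of $x$ gives
$$4V(x)\le\sum_{\pm,\pm}\psi_s(\pm t,\pm x'')+o(1).$$
Since $\psi\in C^{2,\alpha}$,
$$\psi(y_1,y'')+\psi(y_1,-y'')=2\psi(y_1,0)+Ay''\cdot y''+O\big(|y'|^\alpha|y''|^2\big).$$
By the definition of $m$, we conclude that $V(x)\le mt^3+\frac12Ax''\cdot x''$.

Lemma 6.1 now gives $4m^2q\ge3\kappa^2f(z)$. If (1.5) holds at every degenerate contact, then $\Sigma$ is empty and $u\in C^{2,\alpha}(\overline\Omega)$.

For the sharpness, consider (1.6). By (6.2) it solves $\det D^2u=1$. On $\partial\Omega$, the smooth function $x_n+x_1^2/4$ vanishes only at $0$, where it has a nondegenerate minimum. So the boundary values are $C^{2,1}$, and they are smooth away from $0$. Any degenerate contact away from $0$ therefore has $m=0$. At $0$ the only degenerate contacts have $\ell=0$ and $\xi=\pm e_1$, and for them
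$$\kappa=q=1,\qquad m=\tfrac43\big(\tfrac34\big)^{3/2}=\tfrac{\sqrt3}2.$$
Thus equality holds in (1.5), while $u\notin C^2(\overline\Omega)$. A subsolution exists because $\Omega$ is a ball. $\square$

## §7. Application to convex domains

In this section $\Omega$ is convex, and $\varphi$ is extended to a $C^{2,\alpha}$ function on $\mathbf R^n$. We first construct the lower barrier needed in Lemma 2.1(ii).

**Lemma 7.1.** *Suppose (1.8) holds. For every $\Lambda>0$ there is a Lipschitz convex function $\underline u$ with $\det D^2\underline u\ge\Lambda$ which satisfies (1.2), and satisfies (2.2) for some $\mu>0$.*

*Proof.* Put $R(x,z)=\varphi(x)-\varphi(z)-D\varphi(z)\cdot(x-z)$. We claim that, for some $k$,
$$R(x,z)+k\,\nu_z\cdot(x-z)\ge k^{-1}|x-z|^2\quad\text{for all }x,z\in\partial\Omega.\tag{7.1}$$
Note that $\nu_z\cdot(x-z)\ge0$ by convexity. Suppose (7.1) fails at $(x_k,z_k)$ for each $k$, and pass to a subsequence converging to $(x,z)$.

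If $x\ne z$, then $\nu_z\cdot(x-z)=0$ and $R(x,z)\le0$. The segment $[z,x]$ then lies in $\partial\Omega$, and the normal curvature in its direction vanishes along it. By (1.8), $\varphi$ is strictly convex on this segment. So $R(x,z)>0$, a contradiction.

If $x=z$, we may assume that $(x_k-z_k)/|x_k-z_k|$ converges to a tangential vector $\xi$. Dividing by $|x_k-z_k|^2$, we find $\kappa_z(\xi)=0$ and $\varphi_{\xi\xi}(z)\le0$. This contradicts (1.8), and (7.1) is proved.

In coordinates at $z$ let
$$w_z=\varphi(0)+D\varphi(0)\cdot x+k^{-1}|x|^2-kx_n+Kx_n(x_n-\operatorname{diam}\Omega).$$
Then $w_z\le\varphi$ on $\partial\Omega$, with equality at $z$. If $K$ is large, $\det D^2w_z\ge\Lambda$. The function $\underline u=\sup_zw_z$ has the required properties. $\square$

*Proof of Theorem 1.3.* Clearly (a) implies (b).

Assume (b). A convex solution $u\in C^2(\overline\Omega)$ has $D^2u>0$ on $\overline\Omega$. If $\kappa_z(\xi)=0$, differentiating (1.2) twice gives $\varphi_{\xi\xi}(z)=u_{\xi\xi}(z)>0$. This is (1.8).

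Suppose now that (1.7) holds at some point, and let
$$v=\varepsilon\big((x_n+x_1^2)^{3/2}+|x''|^2\big).$$
Since $v\le C\varepsilon N$ on $\partial\Omega$, we have $\ell+v\le\varphi$ there for small $\varepsilon>0$. By (6.2), $f=\det D^2v$ is a positive constant. Let $u\in C^2(\overline\Omega)$ be the solution for this $f$. By comparison $u\ge\ell+v\ge\ell$, so $(u-\ell)_n(0)\ge0$. But (1.7) gives
$$0=\partial_1^2(\varphi-\ell)_z(0)=u_{11}(0)+(u-\ell)_n(0)\,\kappa_z(e_1)>0.$$
This contradiction proves (c).

Assume (c), and fix $\lambda,M>0$. By Lemmas 7.1 and 2.1(ii), for every $f\ge\lambda$ with $\|f\|_{C^\alpha}\le M$ there is a generalized solution, and all these solutions lie in one class $\mathcal S$. By weak continuity they form a compact subset $\mathcal F$ of $\mathcal S$. They are convex, because $\Omega$ is convex.

Suppose $\eta(z)=0$ for some $u\in\mathcal F$ and $z\in\partial\Omega$, and choose coordinates with $Q_ze_1=0$. Since $\omega$ is finite, Lemma 5.2 applies. It gives (1.7) near $z$ with $\ell=\ell_z$. By Lemma 2.3 and convexity, $u>\ell_z$ on $\overline\Omega\setminus\{z\}$. Hence (1.7) holds on all of $\partial\Omega$, contrary to (c).

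Thus $\eta>0$ on $\mathcal F\times\partial\Omega$, and by (3.3) it has a positive minimum there. Theorem 4.1 and (3.4) now give (a). $\square$
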